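\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{MainTheorem}{Main Theorem}

\title[Spectral gaps of Hill operators with singular potentials]
{Spectral gaps and deviations of Hill operators with singular
potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Djakov and
Mityagin that relates the smoothness of a complex-valued periodic
potential $v\in H^{-1}_{loc}(\mathbb R)$ to the decay of its spectral
gaps and Dirichlet deviations. All the estimates come from one
elementary lemma on a Hilbert--Schmidt matrix. The monotonicity
assumption on the weight in the converse part is removed.
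\end{abstract}

\maketitle

\section*{Content}
\begin{enumerate}
\item[Section 1] Introduction
\item[Section 2] Preliminaries
\item[Section 3] Basic equation
\item[Section 4] Estimates of $\beta_n^\pm$
\item[Section 5] Estimates of spectral gaps and deviations
\item[Section 6] Proof of the Main Theorem
\item[Section 7] Comments
\item[] References
\end{enumerate}

\section{Introduction}

This paper deals with the Hill operator
\begin{equation}\label{hill}
Ly=-y''+v(x)y,\qquad x\in[0,\pi],
\end{equation}
whose potential is a complex-valued $\pi$-periodic distribution in
$H^{-1}_{loc}(\mathbb R)$. Thus
\begin{equation}\label{pot}
v=v_0+Q'=\sum_{m\in\mathbb Z}v_me^{2imx},
\end{equation}
where $Q\in L^2_{loc}(\mathbb R)$ is $\pi$-periodic with mean zero.
For large $n$ there are, near $n^2$, two periodic ($n$ even) or
antiperiodic ($n$ odd) eigenvalues $\lambda_n^\pm$ and one Dirichlet
eigenvalue $\mu_n$. The problem is to read off the smoothness of $v$
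from the numbers
\begin{equation}\label{Delta}
\gamma_n=|\lambda_n^+-\lambda_n^-|,\qquad
\Delta_n=\gamma_n+|\lambda_n^+-\mu_n|.
\end{equation}

For real $L^2$-potentials the gaps $\gamma_n$ suffice. This goes back
to H.~Hochstadt \cite{Ho}, to V.~Marchenko and I.~Ostrovskii
\cite{MO}, and to E.~Trubowitz \cite{Tr}. M.~Gasymov \cite{Gas} showed
that they do not suffice for complex potentials, and J.-J.~Sansuc and
V.~Tkachenko \cite{ST} characterized the Sobolev classes by using
$\mu_n$ as well. T.~Kappeler and B.~Mityagin \cite{KM} reduced the
eigenvalue problem to a $2\times2$ matrix and proved that smoothness
implies decay for submultiplicative weights. The converse is due to
P.~Djakov and B.~Mityagin (see \cite{DM03,DM06}), and J.~P\"oschel
\cite{P} gave a shorter treatment based on the inverse function
theorem. These works assume $v\in L^2$.

For $v\in H^{-1}$ both directions were proved by Djakov and Mityagin
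\cite{DM09}; their theorem is stated at the end of Section~2. Related
results are due to V.~Mikhailets and V.~Molyboga \cite{MM} for real
potentials, and to A.~Batal \cite{Ba} for Neumann eigenvalues; see also
\cite{DM13} and the survey \cite{DM20}. We know of no proof of the
full theorem other than the one in \cite{DM09}.

We keep the reduction to a $2\times2$ matrix, and the plan of comparing
its off-diagonal entries $\beta_n^\pm$ with $v_{\pm n}$ and with
$\Delta_n$. Three changes make the proof short.

(i) In \cite{DM09} the free resolvent is split into two equal square
roots. The resulting estimates do not control values of functions at a
point, as the Dirichlet problem requires. That control comes from a
separate theorem on Riesz projections, the subject of an appendix of
about twenty pages. We split the resolvent unequally, according to
\[
|n^2-j^2|=\bigl||j|-n\bigr|\cdot\bigl(|j|+n\bigr).
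\]
The first factor defines a norm that dominates the sup-norm uniformly
in $n$, and the potential is still a small perturbation
(Lemma~\ref{key}). The same lemma yields the localization of the
spectra and the weighted estimates.

(ii) We compare $\Delta_n$ with $|\beta_n^+|+|\beta_n^-|$ by one
determinant expansion and one use of Green's identity
(Proposition~\ref{triangle}). No analysis of invariant subspaces and no
cases depending on $|\beta_n^+/\beta_n^-|$ are needed.

(iii) The converse follows from the inequality that proves the direct
statement, applied to a sequence of bounded weights. The potential
stays fixed, so we need neither analytic dependence on $v$ nor the
inversion of a nonlinear map.

Only textbook facts are used without proof. The sources of the borrowed
ideas are listed in Section~7.

\section{Preliminaries}

Function spaces are taken on $[0,\pi]$ with the measure $dx/\pi$, and
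$(f,g)=\frac1\pi\int_0^\pi fg\,dx$ is the \emph{bilinear} pairing. Let
\[
H^1_{Per^\pm}=\{y\in H^1:\ y(\pi)=\pm y(0)\},\qquad
H^1_{Dir}=\{y\in H^1:\ y(0)=y(\pi)=0\}.
\]
As in \cite{SS,DM09}, the operators $L_{bc}$, $bc=Per^\pm,Dir$, are
defined by means of the quasi-derivative $u=y'-Qy$:
\[
L_{bc}\,y=-u'-Qy'+v_0y.
\]
The domain consists of those $y\in H^1_{bc}$ for which $u$ is
absolutely continuous, the right-hand side is in $L^2$, and, if
$bc=Per^\pm$, $u(\pi)=\pm u(0)$.

We work with the weak form of this definition. For
$\psi,y,\varphi\in H^1$ put
\[
\langle v,\psi\rangle=(v_0,\psi)-(Q,\psi'),\qquad
a(y,\varphi)=(y',\varphi')+\langle v,y\varphi\rangle .
\]
The form $a$ is symmetric and bounded on $H^1$. For $y\in H^1_{bc}$ and
$f\in L^2$,
\begin{equation}\label{weak}
y\in D(L_{bc}),\ \ L_{bc}y=f
\quad\Longleftrightarrow\quad
a(y,\varphi)=(f,\varphi)\ \ \forall\varphi\in H^1_{bc}.
\end{equation}
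Indeed, $a(y,\varphi)=(u,\varphi')+(v_0y-Qy',\varphi)$, so
``$\Rightarrow$'' is an integration by parts. Conversely, test
functions supported in $(0,\pi)$ give $u'=v_0y-Qy'-f\in L^1$. The
others then give $u\varphi|_0^\pi=0$, which is the boundary condition
on $u$.

Let $e_k=e^{ikx}$, with $k\in2\mathbb Z$ for $Per^+$ and
$k\in1+2\mathbb Z$ for $Per^-$, and let $e_k=\sqrt2\sin kx$, $k\ge1$,
for $Dir$. In each case $(e_k)$ is an orthonormal basis of $L^2$ and an
orthogonal basis of $H^1_{bc}$. We identify a function with its
sequence of coefficients. For $y\in H^1_{bc}$ define the sequence
$\mathcal Ly=\mathcal L^0y+Vy$ by
\[
(\mathcal Ly)_j=a(y,\overline{e_j})=j^2y_j+\sum_kV_{jk}y_k,\qquad
V_{jk}=\langle v,e_k\overline{e_j}\rangle .
\]
By \eqref{weak}, $L_{bc}$ is the restriction of $\mathcal L$ to
$\{y\in H^1_{bc}:\mathcal Ly\in\ell^2\}$. With
$W(m)=\langle v,\cos mx\rangle$ we have
\begin{equation}\label{matrix}
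V_{jk}=v_{(j-k)/2}\quad(Per^\pm),\qquad
V_{jk}=W(j-k)-W(j+k)\quad(Dir).
\end{equation}
Bessel's inequality for $Q$ shows that $(v_m/m)_{m\ne0}$ and
$(W(m)/m)_{m\ne0}$ belong to $\ell^2$.

A \emph{submultiplicative weight} is an even positive sequence $\omega$
on $\mathbb Z$ such that $\omega(k+m)\le\omega(k)\omega(m)$. Then
$\omega(m)^2\ge\omega(0)\ge1$. By Fekete's lemma on subadditive
sequences,
\begin{equation}\label{type}
h(\omega):=\lim_{n\to\infty}\frac{\log\omega(n)}n
=\inf_{n\ge1}\frac{\log\omega(n)}n\ge0 .
\end{equation}
Put $\Omega(m)=\omega(m)/|m|$ for $m\neq0$, and $\Omega(0)=1$. We write
$v\in H(\Omega)$ if $\sum|v_m|^2\Omega(m)^2<\infty$, and
$(\Delta_n)\in\ell^2(\Omega)$ if $\sum\Delta_n^2\Omega(n)^2<\infty$,
the latter sum being taken over large $n$.

\begin{MainTheorem}
Let $v$ be a potential of the form \eqref{pot}. For all large $n$ the
disc $|\lambda-n^2|<n/4$ contains exactly two periodic ($n$ even) or
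antiperiodic ($n$ odd) eigenvalues $\lambda_n^\pm$ and exactly one
Dirichlet eigenvalue $\mu_n$, counted with algebraic multiplicity.
For every submultiplicative weight $\omega$ the following hold.
\begin{enumerate}
\item[(a)] If $v\in H(\Omega)$, then $(\Delta_n)\in\ell^2(\Omega)$.
\item[(b)] If $(\Delta_n)\in\ell^2(\Omega)$ and $h(\omega)=0$, then
$v\in H(\Omega)$.
\item[(c)] If $(\Delta_n)\in\ell^2(\Omega)$ and $h(\omega)>0$, then
$v\in H(e^{\eta|m|})$ for some $\eta>0$.
\end{enumerate}
If $v$ is real, then $\Delta_n$ may be replaced by $\gamma_n$
throughout.
\end{MainTheorem}

This contains the Main Theorem of \cite[Section 2]{DM09} and its
version for real potentials \cite[Section 6]{DM09}. There, part (b)
also requires $(\log\omega(n))/n$ to be decreasing. In our proof either
of the two eigenvalues may be called $\lambda_n^+$.

\section{Basic equation}

For $n\ge1$ and $j\in\mathbb Z$ set
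\[
\sigma_j=\max\bigl(1,\bigl||j|-n\bigr|\bigr),\qquad\tau_j=|j|+n;
\]
the dependence on $n$ is suppressed. Since $\tau_j\ge\sigma_j$,
\begin{equation}\label{nine}
\sum_j\tau_j^{-2}\le\sum_j\sigma_j^{-2}\le2(1+\pi^2/3)<9 .
\end{equation}

\begin{Lemma}\label{key}
Let $N\ge1$ be an integer and $\rho$ a sequence on $\mathbb Z$. Put
\[
[\rho]_N^2=\sum_{m\in\mathbb Z}\frac{|\rho(m)|^2}{N+m^2},\qquad
T_{jk}(n)=\frac{|\rho(j-k)|}{\tau_j\,\sigma_k},\quad j,k\in\mathbb Z,
\]
and let $t_n^\pm$ be the $\ell^2$-norm of the row $j=\pm n$ of the
matrix $T(n)$. Then
\begin{equation}\label{keyeq}
\sup_{n\ge N}\|T(n)\|_{HS}\le9[\rho]_N,\qquad
\Bigl(\sum_{n>N}(t_n^\pm)^2\Bigr)^{1/2}\le4[\rho]_N .
\end{equation}
\end{Lemma}

\begin{proof}
In each sum of squares we bound the coefficient of
$|\rho(m)|^2/(N+m^2)$. If $j-k=m$ and $n\ge N$, then
$\sqrt{N+m^2}\le n+|j|+|k|\le2\tau_j+\sigma_k$, so
\[
\frac{\sqrt{N+m^2}}{\tau_{k+m}\,\sigma_k}
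\le\frac2{\sigma_k}+\frac1{\tau_{k+m}} .
\]
By \eqref{nine}, the $\ell^2$-norm in $k$ of the right-hand side is at
most $6+3$. This proves the first inequality.

In the row $j=n$ we have $\tau_j=2n$ and $k=n-m$. If $m\le n$, then
$|m|\le\sigma_{n-m}$. If $m>n$, then $\sigma_{n-m}=\max(1,|m-2n|)$ and
$m\le2n+\sigma_{n-m}$. In both cases
\[
\frac{\sqrt{N+m^2}}{2n\,\sigma_{n-m}}
\le\frac{\sqrt N+1}{2n}+\frac1{\max(1,|m-2n|)} .
\]
The $\ell^2$-norm over $n>N$ of the right-hand side is at most $1+3$.
For the row $j=-n$, replace $\rho(m)$ by $\rho(-m)$.
\end{proof}

For a sequence $c=(c_m)_{m\in\mathbb Z}$ and a submultiplicative weight
$w$ we write
\begin{equation}\label{norm}
\|c\|_{w,N}^2=\sum_{m\in\mathbb Z}\frac{w(m)^2|c_m|^2}{N+4m^2}.
\end{equation}
Thus $\|v\|_{w,N}=[\rho]_N$ for
\begin{equation}\label{rho}
\rho(2m)=w(m)|v_m|,\qquad\rho(2m+1)=0 .
\end{equation}
By dominated convergence,
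\[
\kappa_n:=9\|v\|_{1,n}+18[W]_n\to0\qquad\text{as }n\to\infty .
\]
Fix $n_0\ge1$ such that $\kappa_n\le1/64$ for $n>n_0$.

From now on $n>n_0$, and $bc$ is either $Dir$ or $Per$, where $Per$
means $Per^+$ for even $n$ and $Per^-$ for odd $n$. Let $X$ and $Y$ be
the spaces of sequences, indexed as the basis $(e_k)$, with the norms
\[
\|y\|_X^2=\sum_k\sigma_k^2|y_k|^2,\qquad
\|f\|_Y^2=\sum_j\tau_j^{-2}|f_j|^2 .
\]
Then $X$ is $H^1_{bc}$ with an equivalent norm. By \eqref{nine} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{sup}
\|y\|_{L^\infty}\le\sqrt2\sum_k|y_k|\le5\|y\|_X .
\end{equation}
The norm of $V:X\to Y$ is the norm in $\ell^2$ of the matrix
$V_{jk}/(\tau_j\sigma_k)$. By \eqref{matrix}, the moduli of its entries
are at most $T_{jk}$ for $Per$ (take \eqref{rho} with $w=1$), and at
most $T_{jk}+T_{j,-k}$ for $Dir$ (take $\rho=W$). Hence
Lemma~\ref{key} gives
\begin{equation}\label{small}
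\|V\|_{X\to Y}\le\kappa_n ,
\end{equation}
and the same bound holds for the matrix $(|V_{jk}|)$. Finally,
$|n^2-j^2|=\sigma_j\tau_j\ge n$ if $|j|\ne n$, so
\begin{equation}\label{denom}
|n^2+z-j^2|\ge\tfrac12\sigma_j\tau_j
\qquad\text{for }|j|\ne n,\ |z|\le n/2 .
\end{equation}

\begin{Proposition}\label{local}
For $n>n_0$ the disc $|\lambda-n^2|<n/4$ contains exactly two
eigenvalues of $L_{Per}$ and one eigenvalue of $L_{Dir}$, counted with
algebraic multiplicity.
\end{Proposition}

\begin{proof}
Let $|\lambda-n^2|=n/4$. Then $|\lambda-j^2|\ge\sigma_j\tau_j/8$ for
all $j$: use \eqref{denom} if $|j|\ne n$, and $\sigma_j\tau_j=2n$
otherwise. So $G_0=(\lambda-\mathcal L^0)^{-1}:Y\to X$ has norm at most
$8$. By \eqref{small} and the Neumann series, the operators
\begin{equation}\label{res}
G_t=(\lambda-\mathcal L^0-tV)^{-1}:Y\to X,\qquad0\le t\le1,
\end{equation}
exist, have norm at most $16$, and are norm continuous in
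$(t,\lambda)$. The restriction of $G_t$ to $L^2$ is the resolvent of
$L_{bc}$ with potential $tv$. It is compact because $X$ is compactly
embedded in $L^2$. Integration over the circle gives a norm continuous
family of Riesz projections, whose rank is therefore constant. At $t=0$
the rank is $2$ for $Per$ and $1$ for $Dir$.
\end{proof}

Let $P$ be the coordinate projection onto
$E=\operatorname{span}\{e_k:|k|=n\}$. We give $E$ the $L^2$-norm, so
that $\|\xi\|=\|\xi\|_X=2n\|\xi\|_Y$ for $\xi\in E$. For $|z|\le n/2$
let $R(z)$ be the diagonal matrix with entries $(n^2+z-j^2)^{-1}$ for
$|j|\neq n$ and $0$ for $|j|=n$. By \eqref{denom},
$\|R(z)\|_{Y\to X}\le2$. Therefore
\[
U(z)=(1-R(z)V)^{-1}:X\to X,\qquad S(z)=PVU(z)|_E:E\to E
\]
are well defined and analytic in $z$, and
\begin{equation}\label{US}
\|U(z)-1\|_{X\to X}\le4\kappa_n,\qquad\|S(z)\|\le4n\kappa_n .
\end{equation}
Cauchy's estimate for the derivative gives
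\begin{equation}\label{der}
\|S'(z)\|\le16\kappa_n\qquad\text{for }|z|\le n/4 .
\end{equation}

\begin{Lemma}\label{reduction}
Let $\lambda=n^2+z$, $|z|<n/4$. For every $\xi\in E$ we have
$U(z)\xi\in D(L_{bc})$ and
\begin{equation}\label{red}
(\lambda-L_{bc})U(z)\xi=(z-S(z))\xi .
\end{equation}
Moreover, $U(z)$ maps $\ker(z-S(z))$ bijectively onto
$\ker(\lambda-L_{bc})$.
\end{Lemma}

\begin{proof}
For $y\in X$ the equation $(1-P)(\lambda-\mathcal L)y=0$ is equivalent
to $y-Py=RVy$, that is, to $y=UPy$. Since $PR=0$, we have $PU\xi=\xi$.
Hence $y=U\xi$ solves this equation, and
\[
(\lambda-\mathcal L)y=P(\lambda-\mathcal L)y=z\xi-S\xi\in L^2 .
\]
This proves \eqref{red}. The last claim follows because $U$ is
injective and every $y\in\ker(\lambda-L_{bc})$ satisfies $y=UPy$.
\end{proof}

Now let $bc=Per$. Expanding $U$ in its Neumann series, we get for
$j,k\in\{n,-n\}$
\begin{equation}\label{series}
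S_{jk}(z)=V_{jk}+\sum_{p=1}^\infty\ \sum_{j_1,\dots,j_p\ne\pm n}
\frac{V_{jj_1}V_{j_1j_2}\cdots V_{j_pk}}
{(n^2+z-j_1^2)\cdots(n^2+z-j_p^2)},
\end{equation}
where $j_i\in n+2\mathbb Z$. The series converges absolutely, since
\eqref{small} holds for $(|V_{jk}|)$. As $V_{jk}=V_{-k,-j}$, the
substitution $j_i\mapsto-j_{p+1-i}$ shows that $S_{nn}=S_{-n,-n}$. So,
in the basis $e_n,e_{-n}$,
\[
S(z)=\begin{pmatrix}\alpha_n(z)&\beta_n^+(z)\\
\beta_n^-(z)&\alpha_n(z)\end{pmatrix}.
\]
If $v$ is real, then $V_{jk}=\overline{V_{kj}}$, and reversing the
order of the indices gives
\begin{equation}\label{real}
\beta_n^-(z)=\overline{\beta_n^+(z)}\qquad\text{for real }z.
\end{equation}

By Lemma~\ref{reduction}, the roots in the disc $|z|<n/4$ of the
\emph{basic equation}
\begin{equation}\label{basic}
\det(z-S(z))=0
\end{equation}
are precisely the points $z_n^\pm=\lambda_n^\pm-n^2$. On the circle
$|z|=n/4$ we have, by \eqref{US},
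\[
|\det(z-S(z))-z^2|\le(2\kappa_n+16\kappa_n^2)n^2<|z|^2 .
\]
By Rouch\'e's theorem there are two roots counted with multiplicity. In
particular, \emph{if $z_n^+=z_n^-$, then this root is double.}

In what follows we write
\[
\beta_n^\pm=\beta_n^\pm(z_n^+),\qquad
b_n=|\beta_n^+|+|\beta_n^-|,\qquad
\zeta_n=z_n^+-\alpha_n(z_n^+).
\]
Equation \eqref{basic} at $z_n^+$ reads $\zeta_n^2=\beta_n^+\beta_n^-$.
Hence
\begin{equation}\label{zeta}
\min(|\beta_n^+|,|\beta_n^-|)\le|\zeta_n|\le b_n/2 .
\end{equation}

\section{Estimates of $\beta_n^\pm$}

For $N\ge n_0$ define a sequence $v^{(N)}$ by
\[
v^{(N)}_m=v_m\quad(|m|\le N),\qquad
v^{(N)}_{\pm n}=\beta_n^\pm\quad(n>N).
\]
It will be essential that the constant in the next statement does not
depend on the weight.

\begin{Proposition}\label{quad}
Let $K=300$. For every $N\ge n_0$ and every submultiplicative weight
$w$,
\begin{equation}\label{quadeq}
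\|v\|_{w,N}\le1/K\quad\Longrightarrow\quad
\|v^{(N)}-v\|_{w,N}\le K\|v\|_{w,N}^2 .
\end{equation}
\end{Proposition}

\begin{proof}
Put $r=\|v\|_{w,N}$. Let $n>N$, and let $T=T(n)$ be the matrix of
Lemma~\ref{key} for the sequence \eqref{rho}, so that $\|T\|\le9r$. In
the series \eqref{series} for $\beta_n^+=S_{n,-n}(z_n^+)$ the first
term is $v_n$. To the other terms we apply \eqref{denom} and
\[
w(n)\le w\Bigl(\frac{n-j_1}2\Bigr)w\Bigl(\frac{j_1-j_2}2\Bigr)\cdots
w\Bigl(\frac{j_p+n}2\Bigr).
\]
Since $\tau_n=2n$ and $\sigma_{-n}=1$, this gives
\begin{align*}
\frac{w(n)}{2n}|\beta_n^+-v_n|
&\le\sum_{p\ge1}2^p\sum_{j_1,\dots,j_p}
\frac{\rho(n-j_1)}{\tau_n\sigma_{j_1}}\,
\frac{\rho(j_1-j_2)}{\tau_{j_1}\sigma_{j_2}}\cdots
\frac{\rho(j_p+n)}{\tau_{j_p}\sigma_{-n}}\\
&\le\sum_{p\ge1}2^p\,(T^{p+1})_{n,-n}
\le t_n^+\sum_{p\ge1}(18r)^p\le36\,r\,t_n^+ .
\end{align*}
Here we used that $(T^{p+1})_{n,-n}$ is the product of the $n$-th row
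of $T$ and a column of $T^p$, and that $18r\le1/2$. In the same way
$\frac{w(n)}{2n}|\beta_n^--v_{-n}|\le36\,r\,t_n^-$. Summing the squares
over $n>N$ and using the second inequality in \eqref{keyeq}, we obtain
\[
\|v^{(N)}-v\|_{w,N}\le\sqrt2\cdot36r\cdot4r\le Kr^2 .\qedhere
\]
\end{proof}

\section{Estimates of spectral gaps and deviations}

In this section $n$ is large, and the constants in the $O$-terms are
absolute.

\begin{Proposition}\label{triangle}
We have
\begin{align}
\lambda_n^+-\lambda_n^-&=2\zeta_n+O(\kappa_nb_n),\label{gap}\\
\lambda_n^+-\mu_n&=\zeta_n+\tfrac12(\beta_n^++\beta_n^-)
+O(\kappa_nb_n).\label{dev}
\end{align}
Consequently, for all large $n$,
\begin{equation}\label{two}
\tfrac13b_n\le\Delta_n\le3b_n .
\end{equation}
If $v$ is real, \eqref{two} also holds with $\gamma_n$ in place of
$\Delta_n$.
\end{Proposition}

\begin{proof}
For $|z|<n/4$ write
\begin{equation}\label{AB}
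z-S(z)=A+(z-z_n^+)B(z),\qquad
A=\begin{pmatrix}\zeta_n&-\beta_n^+\\-\beta_n^-&\zeta_n\end{pmatrix}.
\end{equation}
The matrix $B(z)$ is analytic, and $B(z)=1+O(\kappa_n)$ by \eqref{der}.
Also $\det A=0$, and $\|A\|\le2b_n$ by \eqref{zeta}.

\smallskip
\emph{Step 1. The gap.} Let $\operatorname{adj}A$ be the adjugate of
$A$. Expanding the $2\times2$ determinant, we get
\[
\det(z-S(z))=(z-z_n^+)
\bigl[\operatorname{tr}\bigl((\operatorname{adj}A)B(z)\bigr)
+(z-z_n^+)\det B(z)\bigr].
\]
The expression in square brackets vanishes at $z_n^-$. This is so even
if $z_n^-=z_n^+$, because the root is then double. Thus
\[
2\zeta_n+O(\kappa_nb_n)=(z_n^+-z_n^-)(1+O(\kappa_n)),
\]
which gives \eqref{gap}.

\smallskip
\emph{Step 2. The deviation.} Let $z=\mu_n-n^2$. By
Lemma~\ref{reduction}, \eqref{US} and \eqref{sup}, all applied with
$bc=Dir$, there is a Dirichlet eigenfunction $g$ for $\mu_n$ such that
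\[
g(x)=e^{-inx}-e^{inx}+O(\kappa_n)\qquad\text{uniformly in }x.
\]
Return to $bc=Per$. By \eqref{US} and \eqref{sup}, the numbers
$c_\pm=(U(z)e_{\pm n})(0)$ equal $1+O(\kappa_n)$. Put
\[
\xi=c_-e_n-c_+e_{-n},\qquad\varphi=U(z)\xi .
\]
Then $\varphi(0)=0$, and hence $\varphi(\pi)=0$. So both $\varphi$ and
$g$ lie in $H^1_{Dir}\subset H^1_{Per}$. Using \eqref{weak}, we test
the equation \eqref{red} with $g$, and the equation $L_{Dir}g=\mu_ng$
with $\varphi$. Since $a$ is symmetric,
\begin{equation}\label{green}
\bigl((z-S(z))\xi,g\bigr)=\mu_n(\varphi,g)-a(\varphi,g)=0 .
\end{equation}
For any matrix $M$ in the basis $e_n,e_{-n}$, the formulas for $\xi$
and $g$ give
\[
(M\xi,g)=M_{11}-M_{12}-M_{21}+M_{22}+O(\kappa_n\|M\|).
\]
We apply this to $A$ and to $B(z)$. By \eqref{AB}, the identity
\eqref{green} becomes
\[
2\zeta_n+\beta_n^++\beta_n^-+O(\kappa_nb_n)
=(\lambda_n^+-\mu_n)(2+O(\kappa_n)),
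\]
which gives \eqref{dev}.

\smallskip
\emph{Step 3. Two-sided estimates.} We now have
$\Delta_n=d_n+O(\kappa_nb_n)$, where
\[
d_n=2|\zeta_n|+\bigl|\zeta_n+\tfrac12(\beta_n^++\beta_n^-)\bigr| .
\]
By \eqref{zeta} and the triangle inequality,
\[
\tfrac12b_n\le|\zeta_n|+\tfrac12\bigl||\beta_n^+|-|\beta_n^-|\bigr|
\le d_n\le3|\zeta_n|+\tfrac12b_n\le2b_n .
\]
Since $\kappa_n\to0$, \eqref{two} follows. If $v$ is real, then
$a(y,\overline y)$ is real for every $y\in H^1$, so $z_n^+$ is real.
By \eqref{real} and \eqref{zeta}, $2|\zeta_n|=b_n$, and \eqref{gap}
gives $\gamma_n=(1+O(\kappa_n))b_n$.
\end{proof}

\section{Proof of the Main Theorem}

The eigenvalues were counted in Proposition~\ref{local}. By
Proposition~\ref{triangle}, it remains to prove (a)--(c) with $b_n$ in
place of $\Delta_n$. This also covers the assertion on real potentials.
Observe that, for any $N$, $v\in H(\Omega)$ if and only if
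$\|v\|_{\omega,N}<\infty$.

\smallskip
\emph{Step 1. Proof of} (a). If $v\in H(\Omega)$, then
$\|v\|_{\omega,N}\to0$ as $N\to\infty$ by dominated convergence. For
large $N$, \eqref{quadeq} gives $\|v^{(N)}\|_{\omega,N}<\infty$. Hence
$(b_n)\in\ell^2(\Omega)$.

\smallskip
\emph{Step 2. Auxiliary weights.} Suppose now that
$(b_n)\in\ell^2(\Omega)$. Put $\delta=1/(16K)$ and fix $N\ge n_0$ so
large that
\begin{equation}\label{choice}
2\omega(0)\|v\|_{1,N}
+\Bigl(\sum_{n>N}b_n^2\,\Omega(n)^2\Bigr)^{1/2}\le\delta .
\end{equation}
With $\varepsilon=(\log2)/N$, define
\begin{equation}\label{weights}
\omega_\varepsilon(m)=\inf_{k\in\mathbb Z}\omega(k)e^{\varepsilon|m-k|},
\qquad w_s=\min(2^s,\omega_\varepsilon),\quad s=0,1,2,\dots
\end{equation}
The sequence $\omega_\varepsilon$ is even and at least $1$. It is
submultiplicative because, for all $k$ and $k'$,
\[
\omega_\varepsilon(m+m')\le\omega(k+k')e^{\varepsilon|m+m'-k-k'|}
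\le\omega(k)e^{\varepsilon|m-k|}\cdot\omega(k')e^{\varepsilon|m'-k'|}.
\]
So is each $w_s$, since $\min(t,xy)\le\min(t,x)\min(t,y)$ for
$t,x,y\ge1$. The choices $k=m$ and $k=0$ in \eqref{weights} show that
$w_s\le\omega$ everywhere and that $w_s(m)\le2\omega(0)$ for
$|m|\le N$. Therefore \eqref{choice} implies
\begin{equation}\label{data}
\|v^{(N)}\|_{w_s,N}\le\delta\qquad\text{for all }s .
\end{equation}

\smallskip
\emph{Step 3. Induction.} We claim that $r_s:=\|v\|_{w_s,N}\le2\delta$
for all $s$. For $s=0$ this follows from \eqref{choice}, as $w_0=1$.
Assume that $r_s\le2\delta$. Since $w_{s+1}\le2w_s$, we have
$r_{s+1}\le4\delta\le1/K$. Now \eqref{quadeq} and \eqref{data} improve
this to
\[
r_{s+1}\le\delta+Kr_{s+1}^2\le\delta+16K\delta^2=2\delta ,
\]
which proves the claim. By monotone convergence,
\begin{equation}\label{final}
\|v\|_{\omega_\varepsilon,N}\le2\delta .
\end{equation}

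\smallskip
\emph{Step 4. Proof of} (b) \emph{and} (c). If $h(\omega)=0$, there is
a constant $C$ such that $\omega(l)\le Ce^{\varepsilon|l|}$ for all
$l$. Then
\[
\omega(m)\le\omega(k)\omega(m-k)\le C\omega(k)e^{\varepsilon|m-k|}
\]
for all $k$. So $\omega\le C\omega_\varepsilon$, and \eqref{final}
gives $v\in H(\Omega)$.

If $h=h(\omega)>0$, then $\omega(k)\ge e^{h|k|}$ by \eqref{type}. Hence
$\omega_\varepsilon(m)\ge e^{\min(h,\varepsilon)|m|}$, and
\eqref{final} gives $v\in H(e^{\eta|m|})$ for
$0<\eta<\min(h,\varepsilon)$. \qed

\section{Comments}

1. \emph{Sources of the ideas.} The reduction in Lemma~\ref{reduction}
is that of Kappeler and Mityagin \cite{KM}. The series \eqref{series},
its symmetries, and the distribution of the weight over its factors are
as in \cite{DM06,DM09}. The norm of $X$ is related to the shifted norms
used for $L^2$-potentials in \cite{P}. Hilbert--Schmidt bounds in terms
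of an $H^{-1}$-norm with a parameter, such as $[\rho]_N$, are used at
negative energies by R.~Killip, M.~Visan and X.~Zhang \cite{KVZ}.

The estimate \eqref{two}, with other constants and with
$\beta_n^\pm(z)$ evaluated at the midpoint of the gap, is
\cite[Theorem 37]{DM09}. Pairing the Dirichlet eigenfunction with a
periodic or antiperiodic function that vanishes at $0$ is a device from
\cite{DM06,DM09}. There the function is taken from the Riesz subspace;
taking it from $U(z)E$ leads directly to \eqref{green}. Asymptotic
formulas with the leading terms of \eqref{gap} and \eqref{dev} were
obtained in \cite{DM13} under additional hypotheses on $\beta_n^\pm$.
A related estimate for $L^2$-potentials appears in \cite{P}.

The sequence $v^{(N)}$ is a version of P\"oschel's adapted Fourier
coefficients \cite{P}; see \cite[Section 8]{DM09} for Mityagin's
earlier use of its tail. The idea of flattening the weight on
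$[-N,N]$ is also P\"oschel's. He uses
$\min(\omega(m),e^{\varepsilon|m|})$, and monotonicity enters in
proving that this minimum is submultiplicative. In \eqref{weights} we
use the standard Lipschitz regularization of $\log\omega$, which always
preserves subadditivity.

\medskip
2. \emph{Riesz projections.} The theorem on Riesz projections in
\cite[Section 9]{DM09} was not needed above, but it follows from the
same estimates. Let $P_n$ and $P_n^0$ be the projections in the proof
of Proposition~\ref{local} for $t=1$ and $t=0$, and let $D=P_n-P_n^0$.
By \eqref{res}, the operator $G_1-G_0=G_0VG_1:Y\to X$ has norm at most
$128\kappa_n$. Integrating over the circle, and using \eqref{sup} and
$\|f\|_Y\le\|f\|_{L^2}/n$, we get
\[
\|D\|_{L^2\to L^\infty}\le160\kappa_n .
\]
The symmetry of $a$ implies $(Df,g)=(f,Dg)$, so by duality the same
bound holds for $\|D\|_{L^1\to L^2}$. The corresponding two norms of
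$P_n^0$ are at most $\sqrt2$. Finally, $P_n^2=P_n$ means that
$D=D^2+DP_n^0+P_n^0D$. Therefore
\[
\|P_n-P_n^0\|_{L^1\to L^\infty}=O(\kappa_n)\to0 .
\]

\end{document}
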